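\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rems}[Thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sX}{\mathcal X}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\mbz}{\mathbb Z}
\newcommand{\mbq}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\h}{\widehat}
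\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Lusztig forms for double Hall algebras and Bridgeland Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sA$ be a hereditary category over a finite field. We prove that the characteristic functions of objects span an integral form of the modified double Hall algebra of $\sA$. This extends the Lusztig forms of quantum $\mathfrak{gl}_n$ and quantum affine $\mathfrak{gl}_n$ to all quivers, species and curves. We then remove the hereditary hypothesis. Nearby cycles give a counit on the Bridgeland Hall algebra of any finite dimensional algebra, and the counit gives an explicit basis of a Lusztig form. Both forms admit a quantum Frobenius homomorphism.
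\end{abstract}

\sloppy\maketitle

\section{Introduction}

The Lusztig form of a quantum group is the divided power lattice through which one passes to roots of unity. Building on Beilinson--Lusztig--MacPherson \cite{BLM}, Fu \cite{Fu} realized the Lusztig form of quantum $\mathfrak{gl}_n$ inside a product of $q$-Schur algebras and conjectured an affine analogue. Behind that conjecture lies one of Deng, Du and Fu \cite[3.8.6]{DDF}: in the double Hall algebra of a cyclic quiver, the two integral Hall algebras and Lusztig's Cartan part should span a subring. Du and Fu \cite{DF} proved both conjectures by means of explicit formulas in affine $q$-Schur algebras.

The question makes sense for every hereditary category $\sA$. Its difficulty is that commuting the Hall basis elements $u_M^+$ and $u_N^-$ produces the denominator $|\Aut M||\Aut N|$. In Dynkin type the problem is settled by \cite{R,Lu90}, because the integral Hall algebra is generated by divided powers. For tame and wild quivers and for curves there are many more generators, and no Schur algebra is available. As far as we know, the Dynkin and cyclic cases are the only ones treated so far.

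We will answer the question for all $\sA$. We prove in \ref{main 1} that the elements $u_M^+u_N^-1_\la$, with $\la$ an integral weight, span a subring of the modified double Hall algebra. The version with Lusztig's Cartan part is \ref{Cartan}. The form is preserved by the isomorphisms attached to derived equivalences (\ref{derived}).

Our second result goes beyond hereditary categories. Bridgeland \cite{Br} attached a Hall algebra of $2$-periodic complexes to a finite dimensional algebra $\La$. It is the double Hall algebra when $\La$ is hereditary \cite{Ya}, but in general it comes with neither a coproduct nor a triangular decomposition. The elements $[X]/|\Aut X|$ do not span a ring even when $\La$ is a field. We show in \ref{counit} that this algebra nevertheless always has a counit, given by the nearby cycles of the family of matrix factorizations $d^2=t$. Correcting $[X]/|\Aut X|$ by means of the counit, we obtain in \ref{main 2} an explicit basis of a Lusztig form for \emph{every} $\La$. Both forms have a quantum Frobenius homomorphism (\ref{Frobenius}).

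The method is the same in both cases. We lift the numerator of a structure constant to a virtual permutation character of a Sylow subgroup of the automorphism group. The counit forces this character to vanish away from the identity, so its degree is divisible by the order of the subgroup. This way of proving divisibility goes back to Frobenius and is used in Brown's work on Euler characteristics \cite{Bro}. The use of nearby cycles was suggested by the integration map of Kontsevich and Soibelman \cite{KS}, and it rests on a theorem of Richarz \cite{Ri}. On one half of the algebra, our Frobenius map is a Brauer homomorphism in the sense of \cite{TV}. McGerty \cite{Mc} constructed the Frobenius map of a composition algebra by restriction of scalars in this way.

The algebras are recalled in \S2, and their multiplication formulas are derived in \S3. We prove the divisibility of the structure constants in \S4 and deduce the main theorems in \S5.

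In what follows $k=\mathbb F_q$ has characteristic $p$, $v=\sqrt q$ and $\sZ=\mbz[v,v^{-1}]\subset\mathbb R$. Thus $v$ is a number and not an indeterminate. The letter $\ell$ denotes a prime different from $p$. Dimensions are taken over $k$, and $a_X=|\Aut X|$. An object and its class in a Grothendieck group are denoted by the same letter.

\section{The double Hall algebra and the Bridgeland Hall algebra}

By a \emph{hereditary category} we mean an essentially small $k$-linear abelian category $\sA$ in which $\Hom$ and $\Ext^1$ are finite dimensional and $\Ext^2$ vanishes. Put $\lan M,N\ran=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ and $(\al,\bt)=\lan\al,\bt\ran+\lan\bt,\al\ran$. Let $g^L_{MN}$ be the number of subobjects of $L$ isomorphic to $N$ with quotient isomorphic to $M$.

\begin{Def}\label{double}
The (reduced) double Hall algebra $\fD(\sA)$ is the $\mbq(v)$-algebra generated by $u_M^\pm$, for isomorphism classes $M$, and $K_\al$, for $\al\in K_0(\sA)$. The relations are $u_0^\pm=K_0=1$ and

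$(a)$ $K_\al K_\bt=K_{\al+\bt}$ and $K_\al u_M^\pm=v^{\pm(\al,M)}u_M^\pm K_\al$;

$(b)$ $u_M^\pm u_N^\pm=v^{\lan M,N\ran}\sum_Lg^L_{MN}u_L^\pm$;

$(c)$ with $[M]^\pm=a_Mu_M^\pm$,
\begin{multline*}
\sum_{f:M\to N}v^{\lan\cok f,\im f\ran+\lan\im f,\ker f\ran}[\cok f]^-K_{\im f}^{-1}[\ker f]^+\\
=\sum_{g:N\to M}v^{\lan\cok g,\im g\ran+\lan\im g,\ker g\ran}[\cok g]^+K_{\im g}[\ker g]^-.
\end{multline*}
\end{Def}

Here $(c)$ is Drinfeld's relation for Green's coproduct and pairing, with the sums written over morphisms; compare \cite[\S2]{BP}. The elements $u_M^+u_N^-K_\al$ form a basis of $\fD(\sA)$. In this generality this is proved in \cite[\S4]{LP}.

Now let $\La$ be any finite dimensional $k$-algebra. On $K_0(\proj\La)$ put $\lan P,Q\ran=\dim\Hom(P,Q)$, and define $(\al,\bt)$ as before. A \emph{complex} is a finitely generated projective module $A=A_0\oplus A_1$, graded by $\mbz/2$, with an odd endomorphism $d_A$ of square zero. Put $\h A=A_0-A_1\in K_0(\proj\La)$. For complexes $A,B$ let $\sE(A,B)$ be the space of odd maps $h:A\to B$ with $d_Bh+hd_A=0$. Let $C_h$ be $B\oplus A$ with differential $\left(\begin{smallmatrix}d_B&h\\0&d_A\end{smallmatrix}\right)$. The twisted Hall product of \cite{Br} on isomorphism classes of complexes is
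\begin{equation}\label{product}
[A][B]=v^{-\lan A_0,B_0\ran-\lan A_1,B_1\ran}\sum_{h\in\sE(A,B)}[C_h].
\end{equation}

Let $K_P$ be the complex with $P$ in both degrees whose differential is the identity from degree $1$ to degree $0$, and let $K_P^*$ be its shift. Extensions involving these complexes split, and \eqref{product} gives
\begin{equation}\label{contractible}
[A][K_P]=v^{-\lan\h A,P\ran}[A\oplus K_P],\qquad [A][K^*_P]=v^{\lan\h A,P\ran}[A\oplus K^*_P],
\end{equation}
as well as $[K_P][A]=v^{(P,\h A)}[A][K_P]$. The (reduced) \emph{Bridgeland Hall algebra} $\fH(\La)$ is obtained over $\mbq(v)$ by imposing $[K_P][K_P^*]=1$. We write $K_\al=[K_P][K_Q^*]$ for $\al=P-Q$.

A complex is \emph{minimal} if its differential has image in the radical. Every complex has a decomposition
\begin{equation}\label{minimal}
C\cong C^{\min}\oplus K_{P(C)}\oplus K^*_{Q(C)}
\end{equation}
with $C^{\min}$ minimal, and the summands are unique up to isomorphism. Hence the $[X]K_\al$ with $X$ minimal form a basis of $\fH(\La)$.

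\begin{Def}
Let $\sC$ be $\sA$ or $\proj\La$. A homomorphism $\la:K_0(\sC)\to\mbz$ is an \emph{integral weight} if $d$ divides $\la(M)$ whenever there is a unital $k$-algebra map $\mathbb F_{q^d}\to\End(M)$.
\end{Def}

The weights $\lan\al,-\ran$ and $\lan-,\al\ran$ are integral. For a finite dimensional hereditary algebra with simple modules $S_i$, it follows that $\la$ is integral exactly when $\dim\End(S_i)$ divides $\la(S_i)$ for all $i$. This is the usual weight lattice. Every $\la$ is integral for nilpotent representations of a quiver, and for coherent sheaves on a geometrically connected smooth projective curve.

Fix an abelian group $\sX$ with homomorphisms $K_0(\sC)\to\sX$, $\al\mapsto\al^\flat$, and $\sX\to\{\text{integral weights}\}$, whose composite is $\al\mapsto(\al,-)$. We evaluate elements of $\sX$ on $K_0(\sC)$ through the second map. Unless stated otherwise, $\sX$ is the group of all integral weights.

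Let $D$ be $\fD(\sA)$ or $\fH(\La)$, graded by $\deg u_M^\pm=\pm M$ and $\deg[A]=\h A$. As in \cite[23.1]{Lu}, its \emph{modified form} is
$$\dot D=\bigoplus_{\la\in\sX}D1_\la,\qquad D1_\la=D\Big/\sum_\al D(K_\al-v^{\la(\al)}).$$
For $y$ of degree $\bt$, the product $(x1_\nu)(y1_\la)$ is $xy1_\la$ if $\nu=\la+\bt^\flat$, and $0$ otherwise. Thus $\dot\fD(\sA)$ has the basis $u_M^+u_N^-1_\la$, and $\dot\fH(\La)$ has the basis $[X]1_\la$ with $X$ minimal.

\section{The multiplication formulas}

We begin with $\fD(\sA)$. Put $\rho(M,N)=\dim\End M+\dim\End N+\dim\Ext^1(N,M)$.

\begin{Lem}\label{descent}
If $f:M\to N$ is nonzero, then $\rho(\ker f,\cok f)<\rho(M,N)$.
\end{Lem}
\begin{proof}
In $D^b(\sA)$ the cone of $f$ is $C\cong(\ker f)[1]\oplus\cok f$. The two numbers are the dimensions of $\End(C)$ and $\End(M[1]\oplus N)$. Write $\hom=\dim\Hom$. The long exact sequences give
$$\hom(C,C)\le\hom(C,N)+\hom(C,M[1]),\qquad \hom(C,Y)\le\hom(N,Y)+\hom(M[1],Y).$$
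The second inequality is strict for $Y=N$, because the identity of $N$ maps to $f\ne0$.
\end{proof}

Let $M,N,P,Q\in\sA$. A \emph{chain} from $(M,N)$ to $(P,Q)$ consists of the following data:
\begin{itemize}
\item nonzero maps $f_i:M_{i-1}\to N_{i-1}$ for $1\le i\le s$, where $s\ge0$, $(M_0,N_0)=(M,N)$ and $(M_i,N_i)=(\ker f_i,\cok f_i)$;
\item a map $g:N_s\to M_s$, and isomorphisms $\cok g\cong P$ and $\ker g\cong Q$.
\end{itemize}
We regard $M_i$ as a subobject of $M$ and $N_i$ as a quotient of $N$, so that the automorphism groups of $M,N,P,Q$ act on the set of chains. By \ref{descent} this set is finite, and it is empty for all but finitely many $(P,Q)$. For a weight $\mu$ put
$$c^\mu(M,N;P,Q)=\sum_{\text{chains}}(-1)^sq^{\mu(\im g)}.$$
Sorting chains by their first map, we get
\begin{equation}\label{recursion}
\sum_{f:M\to N}c^\mu(\ker f,\cok f;P,Q)=\sum_{g:N\to M}q^{\mu(\im g)}|\Iso(\cok g,P)|\,|\Iso(\ker g,Q)|.
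\end{equation}
By \ref{descent} these equations determine $c^\mu$.

\begin{Prop}\label{formula 1}
For $\la\in\sX$ and $\mu=\la+\lan M-N,-\ran$ we have
$$u_N^-u_M^+1_\la=\sum_{P,Q}v^{\mu(P-M)}\,\frac{c^\mu(M,N;P,Q)}{a_Ma_N}\,u_P^+u_Q^-1_\la.$$
\end{Prop}
\begin{proof}
The class $M-N$, and hence $\mu$, does not change when $(M,N)$ is replaced by $(\ker f,\cok f)$ or $(\cok g,\ker g)$. Multiply \ref{double}$(c)$ by $1_\la$ on the right. With $I=\im f$, the exponent of $v$ in a term on the left becomes
$$\lan\cok f,I\ran+\lan I,\ker f\ran-\la(I)-(\ker f,I)=\lan N-M,I\ran-\la(I)=-\mu(I).$$
In the same way the exponent on the right becomes $\mu(\im g)$. Put $y(M,N)=v^{\mu(M)}[N]^-[M]^+1_\la$ and $x(P,Q)=v^{\mu(P)}[P]^+[Q]^-1_\la$. After multiplication by $v^{\mu(M)}$ the relation reads
$$\sum_fy(\ker f,\cok f)=\sum_gq^{\mu(\im g)}x(\cok g,\ker g).$$
Comparing with \eqref{recursion}, we obtain $y(M,N)=\sum_{P,Q}c^\mu(M,N;P,Q)\,x(P,Q)/(a_Pa_Q)$ by induction on $\rho$.
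\end{proof}

We turn to $\fH(\La)$. For a complex $A$ let $\sF_A$ be the affine scheme over $k[[t]]$ of odd $\La$-endomorphisms $d$ of $A_0\oplus A_1$ with $d^2=t$. Then $d_A$ is a $k$-point of the special fibre. The generic fibre is the scheme of isomorphisms $A_0\to A_1$. It is open in an affine space, and it is empty unless $A_0\cong A_1$.

Fix once and for all an element $\sigma$ of the absolute Galois group of $k((t))$ lifting the geometric Frobenius. Let $R\Psi$ denote nearby cycles, and define
$$\vep(A)=\Tr\big(\sigma,(R\Psi_{\sF_A}\mbq_\ell)_{d_A}\big).$$
For a flat scheme of finite type with smooth equidimensional generic fibre, such an alternating trace is an integer independent of $\ell$ \cite[Theorem 6.2.2]{Mi}. We apply this to the closure of the generic fibre, outside which $R\Psi$ vanishes. So $\vep(A)\in\mbz$, $\vep(0)=1$, and $\vep(A)=0$ unless $\h A=0$.

\begin{Thm}\label{counit}
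For all complexes $A,B$ we have
\begin{equation}\label{hyperbolic}
\sum_{h\in\sE(A,B)}\vep(C_h)=|\Hom(A_0,B_1)|\,\vep(A)\vep(B),
\end{equation}
and $\vep(A)=\vep(A^{\min})$. Consequently $[A]\mapsto\vep(A)$ defines an algebra homomorphism $\fH(\La)\to\mbq(v)$.
\end{Thm}
\begin{proof}
Let $\mathbb G_m$ act on $\sF=\sF_{B\oplus A}$ by conjugation, with weight $1$ on $B$ and $0$ on $A$. The fixed locus is $\sF^0=\sF_B\times_{k[[t]]}\sF_A$, and the attractor $\sF^+$ consists of the upper triangular $d$. Write $i:\sF^+\to\sF$ and $r:\sF^+\to\sF^0$ for the natural maps. The fibre of $r$ over $(d_B,d_A)$ is the affine space $\sE(A,B)$.

On the generic fibre the diagonal blocks $d',d''$ are invertible with square $t$. The equation $d'h+hd''=0$ then says exactly that the component $A_1\to B_0$ of $h$ is determined by the component $A_0\to B_1$. So $r$ is generically a trivial vector bundle of rank $n=\lan A_0,B_1\ran$.

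By \cite[Corollary to Theorem B]{Ri}, the functor $r_!i^*$ commutes with nearby cycles on $\mathbb G_m$-equivariant complexes, compatibly with the Galois action. With coefficients $\mbz/\ell^m$ we obtain
$$R\Gamma_c(\sE(A,B)_{\bar k},R\Psi_\sF)\cong(R\Psi_{\sF^0})_{(d_B,d_A)}(-n)[-2n].$$
Take traces of $\sigma$, for all $m$. Use Grothendieck's trace formula on the left, and on the right the K\"unneth formula $R\Psi_{\sF^0}\cong R\Psi_{\sF_B}\boxtimes R\Psi_{\sF_A}$ \cite[4.7]{Il}. This gives \eqref{hyperbolic}.

Let $K$ be $K_P$ or $K_P^*$. Near $d_K$ one component of $d$ is invertible and determines the other. So $\sF_K$ is smooth there and $\vep(K)=1$. If $A_0\not\cong A_1$, then $\vep(A\oplus K)=0=\vep(A)$. Otherwise $|\sE(A,K)|=|\Hom(A_0,P)|$, and \eqref{hyperbolic} gives $\vep(A\oplus K)=\vep(A)$. Finally, when $\vep(A)\vep(B)\neq0$ the power of $v$ in \eqref{product} equals $|\Hom(A_0,B_1)|^{-1}$.
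\end{proof}

For functions on isomorphism classes of minimal complexes put
$$(\varphi\bullet\varphi')(X)=\sum_{X=X'\oplus X''}\varphi(X')\varphi'(X''),$$
where the sum is over internal direct sum decompositions of the complex $X$. This product is commutative and associative. Its unit is the characteristic function $\delta$ of the zero complex. The inverse of $\vep$ is
\begin{equation}\label{eta}
\eta(X)=\sum_{s\ge0}(-1)^s\sum_{X=X^1\oplus\dots\oplus X^s,\ X^i\ne0}\vep(X^1)\cdots\vep(X^s).
\end{equation}
It vanishes unless $\h X=0$. For any complex $A$ and any minimal complex $X$ define
\begin{equation}\label{beta}
\{A\}_\la=v^{\la(A_0)+\lan\h A,A_0\ran}[A]1_\la,\qquad
b_X^\la=\frac1{a_X}\sum_{X=X'\oplus X''}\eta(X')\{X''\}_\la.
\end{equation}
The $b_X^\la$ form a basis of $\dot\fH(\La)$, by triangularity.

For minimal $X,Y,W$ let $\varphi(X,W)=\sum\vep(\ker r)$, summed over the pairs of chain maps $i:W\to X$ and $r:X\to W$ with $ri=1$. For a weight $\mu$ put
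\begin{equation}\label{m}
m^\mu(X,Y;W)=\sum_{\substack{X=X'\oplus X''\\Y=Y'\oplus Y''}}\frac{\eta(X')\eta(Y')}{|\Hom(X''_0,Y''_1)|}\sum_{h\in\sE(X'',Y'')}q^{\mu(P(C_h))}\varphi(C_h^{\min},W).
\end{equation}
This number vanishes unless $\h W=\h X+\h Y$.

\begin{Prop}\label{formula 2}
$(1)$ For $\la\in\sX$, $\nu=\la+\h Y^\flat$ and $\mu=\la+\lan\h X+\h Y,-\ran$ we have
$$b_X^\nu b_Y^\la=v^{-\lan\h X,\h Y\ran}\sum_W\frac{m^\mu(X,Y;W)}{a_Xa_Y}\,b_W^\la.$$
$(2)$ $m^0(X,Y;0)=\delta(X)\delta(Y)$.
\end{Prop}
\begin{proof}
By \eqref{contractible} we have $\{C\}_\la=q^{\mu(P(C))}\{C^{\min}\}_\la$ whenever $\h C=\h X+\h Y$. If $\h A=\h X$ and $\h B=\h Y$, then \eqref{product} gives $\{A\}_\nu\{B\}_\la=v^E\sum_h\{C_h\}_\la$, where
$$E=\lan A_0,\h B\ran-\lan\h A,B_0\ran-\lan A_0,B_0\ran-\lan A_1,B_1\ran=-\lan\h A,\h B\ran-2\lan A_0,B_1\ran.$$
Since $\vep\bullet\eta=\delta$, the inverse of \eqref{beta} is $\{X\}_\la=\sum_W\varphi(X,W)b_W^\la$. These three identities give (1).

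For (2), note that $\varphi(C^{\min},0)=\vep(C)$. By \eqref{hyperbolic}, $m^0(X,Y;0)=(\eta\bullet\vep)(X)\,(\eta\bullet\vep)(Y)$.
\end{proof}

\section{Divisibility of the structure constants}

For a finite $\ell$-group $\Ga$, let $B(\Ga)$ be the $\mbz_\ell$-span of the functions $\ga\mapsto|\Omega^\ga|$, where $\Omega$ is a finite $\Ga$-set. It is a ring, and the values of any of its elements are congruent to each other modulo $\ell$. These rings are stable under restriction and induction. Hence they have the following property.

\smallskip
$(*)$ \emph{Let $\Omega$ be a finite $\Ga$-set with stabilizers $\Ga_\omega$, and let $\chi_\omega\in B(\Ga_\omega)$ be a $\Ga$-invariant family. Then $\ga\mapsto\sum_{\omega\in\Omega^\ga}\chi_\omega(\ga)$ lies in $B(\Ga)$.}
\smallskip

If $\Ga$ acts on an object $M$, the fixed part $M^\ga$ is a direct summand of $M$, since $\ell\ne p$.

\begin{Lem}\label{weights}
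Let $\Ga$ act on $M\in\sC$ and let $\mu$ be an integral weight. Then $\ga\mapsto q^{\mu(M^\ga)}$ lies in $B(\Ga)$. So does $\ga\mapsto|V^\ga|^{-1}$, for any finite $k\Ga$-module $V$.
\end{Lem}
\begin{proof}
The function $|V^\ga|$ lies in $B(\Ga)$. It is annihilated by $\prod_{j=0}^{\dim V}(T-q^j)$, whose constant term is a unit of $\mbz_\ell$. Hence it is invertible in $B(\Ga)$.

Choose a primitive idempotent $e_i$ in each simple factor of the semisimple algebra $k\Ga$. The finite field $F_i=e_ik\Ga e_i$ acts on $e_iM$, so $n_i=\mu(e_iM)/\dim F_i$ is an integer. The virtual module $V=\sum_in_i\,k\Ga e_i$ satisfies $\dim eV=\mu(eM)$ for $e=e_i$, and therefore for every idempotent $e\in k\Ga$. Taking for $e$ the average over $\lan\ga\ran$ gives $\dim V^\ga=\mu(M^\ga)$.
\end{proof}

Fix $\zeta\in\bar k$ of $\ell$-power order; the case $\zeta=1$ is allowed. For a finite group $G$ let $G_\ell$ be its set of elements of $\ell$-power order.

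\begin{Lem}\label{average}
Let $\Ga$ be a Sylow $\ell$-subgroup of $G$. Let $\chi$ be a function on $G_\ell\times\lan\zeta\ran$ which is invariant under conjugation by $G$ and whose restriction lies in $B(\Ga\times\lan\zeta\ran)$. Then the numbers $|G|^{-1}\sum_{\ga\in G_\ell}\chi(\ga,z)$, for $z\in\lan\zeta\ran$, lie in $\mbz_\ell$ and are congruent to each other modulo $\ell$.
\end{Lem}
\begin{proof}
The function $\theta(\ga)=|(G/\Ga)^\ga|$ vanishes outside $G_\ell$. On $G_\ell$ its values are congruent to $[G:\Ga]$, so they are units of $\mbz_\ell$. As in \ref{weights}, there is a polynomial $\theta'\in\mbz_\ell[\theta]$ with $\theta\theta'=1$ on $G_\ell$. By Frobenius reciprocity,
$$\frac1{|G|}\sum_{\ga\in G_\ell}\chi(\ga,z)=\frac1{|\Ga|}\sum_{\ga\in\Ga}\theta'(\ga)\chi(\ga,z).$$
For a $(\Ga\times\lan\zeta\ran)$-set $\Omega$ we have $|\Ga|^{-1}\sum_\ga|\Omega^{(\ga,z)}|=|(\Omega/\Ga)^z|$. So the right hand side lies in $B(\lan\zeta\ran)$.
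\end{proof}

Let $\ti\La=\La[T]/(T^n-1)$, where $n$ is a power of $\ell$ divisible by the orders of all the $\ell$-elements under consideration. Since $\ell\neq p$, a complex over $\ti\La$ is the same as a pair $(A,\ga)$, where $A$ is a complex over $\La$ and $\ga\in\Aut A$ satisfies $\ga^n=1$. We write $\vep(A,\ga)$ for the counit of $\ti\La$.

\begin{Lem}\label{equivariant counit}
If $\Ga$ acts on a complex $A$, then $\ga\mapsto\vep(A,\ga)$ lies in $B(\Ga)$.
\end{Lem}
\begin{proof}
The group $\Ga$ acts on $\sF=\sF_A$ and fixes $x=d_A$. The scheme attached to $(A,\ga)$ is the closed subscheme $\sF^\ga$. For a subgroup $H$, let $U_H$ be the locally closed part of the generic fibre where the stabilizer of a geometric point is exactly $H$. Let $s_H\in\mbz_\ell$ be the trace of $\sigma$ on the stalk at $x$ of the nearby cycles of the constant sheaf on $U_H$, extended by zero. By additivity,
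$$\vep(A,\ga)=\sum_{H\ni\ga}s_H=\sum_{(H)}\frac{s_H}{|W_H|}\,|(\Ga/H)^\ga|,$$
where $(H)$ runs over conjugacy classes of subgroups and $W_H=N_\Ga(H)/H$. It remains to see that $|W_H|$ divides $s_H$.

The group $W_H$ acts on the affine scheme $\sF^H$, and it acts freely on $U_H$. Push the sheaf $(\mbz/\ell^m)_{U_H}$ forward along the finite map $\sF^H\to\sF^H/W_H$. The result is a constructible sheaf whose stalks are free over $R=(\mbz/\ell^m)[W_H]$. Nearby cycles commute with finite direct images, and they preserve constructibility and finite Tor-dimension \cite[Th.~finitude]{De}. Moreover $x$ is the only point above its image. So the stalk defining $s_H$ modulo $\ell^m$ is a perfect complex of $R$-modules, on which $\sigma$ acts $R$-linearly.

Projective modules over the local ring $R$ are free. The $\mbz/\ell^m$-trace of an endomorphism of a free $R$-module is a multiple of $|W_H|$. Taking $m$ large finishes the proof.
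\end{proof}

Put $k'=k(\zeta)$ and $e=[k':k]$. Let $\sC'$ be the category of objects of $\sC$ with an action of $k'$. Thus $\sC'$ is a category $\sA'$, or $\proj\La'$ with $\La'=\La\otimes k'$. We regard $\sC'$ as a $k$-linear category and keep the same $v$. Its Euler form and its integral weights then take values in $e\mbz$.

The exact functor $-\otimes k'$ is left and right adjoint to the exact forgetful functor $\Res$, and each $M'\in\sC'$ is a summand of $(\Res M')\otimes k'$. Hence $\sA'$ is a hereditary category. For an integral weight $\mu'$ of $\sC'$ put $\pi\mu'=\mu'(-\otimes k')$. This is an integral weight of $\sC$: if $\mathbb F_{q^d}$ acts on $M$, then $M\otimes k'$ has an action of $\mathbb F_{q^d}$ in $\sC'$. By adjunction,
\begin{equation}\label{adjoint}
\pi\lan\al',-\ran=\lan\Res\al',-\ran,\qquad\pi\lan-,\al'\ran=\lan-,\Res\al'\ran.
\end{equation}

\begin{Prop}\label{divisibility}
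Let $\mu'$ be an integral weight of $\sC'$ and let $\mu=\pi\mu'$.

$(1)$ Let $M,N\in\sA$ and $P',Q'\in\sA'$, and put $P=\Res P'$, $Q=\Res Q'$. Then
$$\frac{c^\mu(M,N;P,Q)}{a_Ma_N}\equiv\sum_{M',N'}\frac{c^{\mu'}(M',N';P',Q')}{a_{M'}a_{N'}}\pmod\ell.$$

$(2)$ Let $X,Y$ be minimal complexes over $\La$, let $W'$ be one over $\La'$, and put $W=\Res W'$. Then
$$\frac{m^\mu(X,Y;W)}{a_Xa_Y}\equiv\sum_{X',Y'}\frac{m^{\mu'}(X',Y';W')}{a_{X'}a_{Y'}}\pmod\ell.$$

In each case both sides lie in $\mbz_\ell$, and the sum is over the isomorphism classes whose images under $\Res$ are the given objects. In particular, for every integral weight $\mu$ of $\sC$ and all $P,Q,W$, the left hand sides lie in $\mbz[1/p]$.
\end{Prop}
\begin{proof}
For an automorphism $\ga$ of $\ell$-power order of an object $J$, and for $z\in\lan\zeta\ran$, put
$$\mu_z(J,\ga)=\mu'\big((J\otimes k')^{\ga\otimes z^{-1}}\big).$$
By \ref{weights} applied to $\sC'$, the function $q^{\mu_z(J,\ga)}$ of $(\ga,z)$ lies in $B(H)$ for every $\ell$-subgroup $H$ of $\Aut J\times\lan\zeta\ran$.

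Suppose that $z\in\{1,\zeta\}$, and let $\psi_z$ be the minimal polynomial of $z$ over $k$. Every pair $(J,\ga)$ splits functorially as $J^z\oplus J_z$, where $\psi_z(\ga)$ is zero on $J^z$ and invertible on $J_z$. For $z=1$ we view $J^z$ in $\sC$, and $\mu_z(J,\ga)=\mu(J^z)$. For $z=\zeta$ we view $J^z$ in $\sC'$, with $\zeta$ acting as $\ga$, and $\mu_z(J,\ga)=\mu'(J^z)$. In both cases $\mu_z$ vanishes on $J_z$.

(1) Let $G=\Aut M\times\Aut N$. Then $G\times\lan\zeta\ran$ acts on the chains from $(M,N)$ to $(P,Q)$, with $\zeta$ acting on $P$ and $Q$ through their $k'$-structures. For $\ga\in G_\ell$ put
$$\chi(\ga,z)=\sum_{\text{chains fixed by }(\ga,z)}(-1)^sq^{\mu_z(\im g,\ga)}.$$
By $(*)$, this function satisfies the hypothesis of \ref{average}.

Let $z\in\{1,\zeta\}$. Write $c_z(-,-)$ for $c^\mu(-,-;P,Q)$ if $z=1$, and for $c^{\mu'}(-,-;P',Q')$ if $z=\zeta$. We claim that
\begin{equation}\label{support}
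\chi(\ga,z)=\begin{cases}c_z(M^z,N^z)&\text{if }M_z=N_z=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
As a function of the triple $(M,N,\ga)$, the left hand side is the unique solution of the equivariant version of \eqref{recursion}. In that version $f$ and $g$ commute with $\ga$, the isomorphisms carry $\ga$ to $z$, and $\mu$ is replaced by $\mu_z$.

So we substitute the right hand side of \eqref{support} into this recursion. Each map splits as $f=f^z\oplus f_z$ or $g=g^z\oplus g_z$. Only those $f$ with $f_z$ invertible contribute. Since $P_z=Q_z=0$, only those $g$ with $g_z$ invertible contribute, and $\im g_z$ has weight zero. The two sides therefore become the two sides of \eqref{recursion} for $(M^z,N^z)$, multiplied by the number of equivariant isomorphisms $M_z\to N_z$ and $N_z\to M_z$ respectively. These two numbers are equal, which proves \eqref{support}.

For $z=1$ only $\ga=1$ survives in \eqref{support}, so the average in \ref{average} is the left hand side of (1). For $z=\zeta$ the surviving $\ga$ are the $k'$-structures on $M$ and $N$. Their conjugacy classes are the isomorphism classes $(M',N')$, with centralizers $\Aut M'\times\Aut N'$. So the average is the right hand side of (1).

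(2) Let $G=\Aut X\times\Aut Y$. Define $\chi(\ga,z)$ to be the number \eqref{m} for the algebra $\ti\La$, the complexes $(X,\ga)$, $(Y,\ga)$, $(W,z)$ and the weight $\mu_z$. Its sums run over the fixed points of $(\ga,z)$ in the index sets of the sums \eqref{m}, \eqref{eta} and $\varphi$ for $\La$.

To make sense of this for $\varphi$, let $H$ be an $\ell$-group acting on $C_h$. Then \eqref{minimal} can be formed over the group algebra $\La H$. Since the radical of $\La H$ is generated by that of $\La$, the result is also the decomposition over $\La$, and over $\ti\La$ for each element of $H$.

Each summand of $\chi$ is, up to sign, a product of functions of the kinds treated in \ref{weights} and \ref{equivariant counit}. Repeated use of $(*)$ shows that $\chi$ satisfies the hypothesis of \ref{average}.

For $z\in\{1,\zeta\}$ the splitting above is a decomposition of algebras $\ti\La=(\La\otimes k(z))\times\La''$. By \eqref{hyperbolic}, the counit of a product of two algebras is the product of their counits. All other ingredients of \eqref{m} visibly factor in the same way. Both $\mu_z$ and $(W,z)$ have zero component over $\La''$, so the factor belonging to $\La''$ is $m^0(X_z,Y_z;0)$. By \ref{formula 2}(2) it equals $\delta(X_z)\delta(Y_z)$. This is the analogue of \eqref{support}, and we conclude as in (1).

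For the last assertion, take $\zeta=1$ and let $\ell$ run over all primes different from $p$.
\end{proof}

\section{The integral forms and the Frobenius homomorphism}

\begin{Thm}\label{main 1}
For every hereditary category $\sA$, the elements $u_M^+u_N^-1_\la$, with $M,N\in\sA$ and $\la\in\sX$, form a basis of a $\sZ$-subalgebra $\dot\fD_\sZ(\sA)$ of $\dot\fD(\sA)$.
\end{Thm}
\begin{proof}
To multiply two such elements, commute the two middle factors by \ref{formula 1} and then apply \ref{double}$(b)$. The coefficients lie in $\sZ$ by \ref{divisibility}(1).
\end{proof}

For a commutative $\sZ$-algebra $R$, let $\h\fD_R(\sA)$ consist of the finite sums of elements
$$u_M^+u_N^-h=\sum_{\la\in\sX}h(\la)\,u_M^+u_N^-1_\la,$$
where $h:\sX\to R$ is an arbitrary function. The finite set of pairs $(P,Q)$ in \ref{formula 1} does not depend on $\la$, so $\h\fD_R(\sA)$ is an $R$-algebra. Its product is determined by \ref{double}$(b)$, \ref{formula 1} and the rule $hu_M^\pm=u_M^\pm\,h(\,\cdot\pm M^\flat)$.

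Suppose that $\sX$ has a finite basis $\omega_1,\dots,\omega_n$. Let $d_i\ge1$ divide all values of $\omega_i$ on $K_0(\sA)$, and put $v_i=v^{d_i}$. Let $K_i$ be the function $\sum_jx_j\omega_j\mapsto v_i^{x_i}$, and put
$$\Big[{K_i;0\atop t}\Big]=\prod_{s=1}^t\frac{K_iv_i^{-s+1}-K_i^{-1}v_i^{s-1}}{v_i^s-v_i^{-s}}.$$

\begin{Thm}\label{Cartan}
The elements
$$u_M^+\prod_{1\le i\le n}K_i^{\delta_i}\Big[{K_i;0\atop t_i}\Big]\,u_N^-\qquad(M,N\in\sA,\ \delta_i\in\{0,1\},\ t_i\in\mathbb N)$$
form a basis of a $\sZ$-subalgebra of $\h\fD_\sZ(\sA)$.
\end{Thm}
\begin{proof}
The middle factors form a basis of a $\sZ$-algebra $U^0$ which contains the $K_i^{\pm1}$ and is stable under translations of $\sX$. This is \cite[\S2, 4.5]{Lu90}, specialized at a number which is not a root of unity. It therefore suffices to show that the coefficients in \ref{formula 1}, as functions of $\la$, lie in $U^0$.

The factor $v^{\mu(P-M)}$ is a power of $v$ times a monomial in the $K_i^{\pm1}$. The other factor is a Laurent polynomial over $\mbq$ in the $K_i^2$, and by \ref{divisibility} it takes values in $\mbz[1/p]$. After multiplication by a monomial it becomes a polynomial $F$ in the $K_i^2$.

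The Gaussian binomial coefficient
$$\binom{x_i}{t}_{v_i^2}=v_i^{-t^2}K_i^t\Big[{K_i;0\atop t}\Big]\in U^0$$
is a polynomial of degree $t$ in $K_i^2$. It has integer values on $\mathbb N$, vanishes for $0\le x_i<t$, and equals $1$ at $x_i=t$. Hence the coefficients of $F$ with respect to the products of these binomial coefficients are obtained from the values of $F$ on $\mathbb N^n$ by an integral unitriangular transformation. So $F\in U^0$.
\end{proof}

Let $F:D^b(\sA)\to D^b(\mathcal B)$ be a $k$-linear derived equivalence of hereditary categories. Under the hypotheses of Cramer's theorem \cite{Cr}, as corrected and made precise in \cite{BP}, there is an isomorphism $F_*:\fD(\sA)\to\fD(\mathcal B)$ with the following properties. It sends $K_\al$ to $K_{F\al}$. If $F(M)=L[j]$ with $L\in\mathcal B$, it sends $u_M^\pm$ to a power of $v$ times $u_L^{\pm(-1)^j}K_\bt$, for some $\bt$.

\begin{Coro}\label{derived}
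Any isomorphism $F_*$ with these properties induces an isomorphism $\dot\fD_\sZ(\sA)\cong\dot\fD_\sZ(\mathcal B)$.
\end{Coro}
\begin{proof}
A field acting on a complex acts on its cohomology, so $F$ matches the integral weights. Every $M\in\sA$ is a finite direct sum of objects $M_j$ with $F(M_j)\in\mathcal B[j]$. For $i<j$ we have $\Ext^1(M_i,M_j)=0=\Hom(M_j,M_i)$. So $u_M^\pm$ is a power of $v$ times the product of the $u_{M_j}^\pm$ in increasing order. By \ref{main 1}, $F_*$ maps $\dot\fD_\sZ(\sA)$ into $\dot\fD_\sZ(\mathcal B)$. The same argument applies to $F_*^{-1}$.
\end{proof}

We now come to arbitrary algebras.

\begin{Thm}\label{main 2}
Let $\La$ be any finite dimensional $k$-algebra.

$(1)$ The elements $b_X^\la$ form a basis of a $\sZ$-subalgebra $\dot\fH_\sZ(\La)$ of $\dot\fH(\La)$.

$(2)$ Up to a power of $v$, the element $b_X^\la$ is $[X]1_\la/a_X$ plus a linear combination of the $[X'']1_\la$ with $X''$ a proper summand of $X$. These further terms are absent if $X$ has no nonzero summand of class $0$.

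$(3)$ The algebra $\dot\fH_\sZ(\La)$ is generated by the elements $b^\la_{Y^{\oplus n}}$ with $Y$ indecomposable and $n\ge0$.

$(4)$ If $\La$ is hereditary, the isomorphism $\fH(\La)\cong\fD(\operatorname{mod}\La)$ of \cite{Br,Ya} identifies $\dot\fH_\sZ(\La)$ with $\dot\fD_\sZ(\operatorname{mod}\La)$.
\end{Thm}
\begin{proof}
Part (1) follows from \ref{formula 2}(1) and \ref{divisibility}(2). Part (2) follows from \eqref{beta}.

For (3), note that $\dim\End$ drops on passing to a proper summand. By the argument of \ref{descent}, it also drops on passing from $A\oplus B$ to a nonsplit extension $C_h$. So every $W$ in \ref{formula 2}(1) other than $X\oplus Y$ satisfies $\dim\End W<\dim\End(X\oplus Y)$. The coefficient of $b^\la_{X\oplus Y}$ is a power of $v$ times $a_{X\oplus Y}/(a_Xa_Y)$. This ratio is a power of $q$ if $X$ and $Y$ have no common nonzero summand. Now use induction on $\dim\End$.

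For (4), the minimal complexes are the sums $C_M\oplus C_N^*$, where $C_M$ is the minimal projective resolution of $M$ and $C_N^*$ is the shift of $C_N$ \cite[\S4]{Br}. The isomorphism sends $[M]^+$ and $[M]^-$ to $[C_M]$ and $[C_M^*]$, up to a power of $v$ and a factor $K_\al$. The two notions of integral weight agree: one lattice consists of the $\lan\al,-\ran$, the other of the $\lan-,\al\ran$, and both kinds are integral in both senses.

The surjection $\End C_M\to\End M$ has nilpotent kernel, so $a_{C_M}/a_M$ is a power of $q$. Moreover $C_M$ has no nonzero summand of class $0$. By (2), $u_M^+1_\la$ and $u_M^-1_\la$ are units times $b^\la_{C_M}$ and $b^\la_{C_M^*}$. These elements generate both forms, by \ref{main 1} and (3).
\end{proof}

Define $\h\fH_R(\La)$ in the same way as $\h\fD_R(\sA)$, using the elements $b_Xh=\sum_\la h(\la)b_X^\la$. From now on $\sX$ is the group of all integral weights, and $\zeta$, $e$, $\sA'$, $\La'$, $\pi$ are as in \S4.

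\begin{Thm}\label{Frobenius}
Let $R$ be a field of characteristic $\ell$ which is a $\sZ$-algebra, and suppose that $v^e=1$ in $R$. There are $R$-algebra homomorphisms
\begin{align*}
\Fr&:\h\fD_R(\sA)\to\h\fD_R(\sA'),& u_M^+u_N^-h&\mapsto\sum_{\Res M'\cong M,\ \Res N'\cong N}u_{M'}^+u_{N'}^-\,(h\circ\pi),\\
\Fr&:\h\fH_R(\La)\to\h\fH_R(\La'),& b_Xh&\mapsto\sum_{\Res X'\cong X}b_{X'}\,(h\circ\pi).
\end{align*}
\end{Thm}
\begin{proof}
By \eqref{adjoint}, both maps respect the rule for commuting functions past the other elements.

Consider \ref{double}$(b)$. For $L'\in\sA'$, the group $\lan\zeta\ran$ acts on the subobjects counted by $g^{\Res L'}_{MN}$, and its fixed points are those which are subobjects in $\sA'$. Hence
$$g^{\Res L'}_{MN}\equiv\sum_{M',N'}g^{L'}_{M'N'}\pmod\ell.$$
If this is nonzero in $R$, then $M$ has a $k'$-structure and $e$ divides $\lan M,N\ran$. The Euler form of $\sA'$ is also divisible by $e$. So all the twisting factors equal $1$ in $R$, and \ref{double}$(b)$ is respected.

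Next fix a weight $\la'$ of $\sA'$, and compare the coefficients of $u_{P'}^+u_{Q'}^-1_{\la'}$ in $\Fr(u_N^-u_M^+)$ and in $\Fr(u_N^-)\Fr(u_M^+)$. Both vanish unless $M-N=\Res(P'-Q')$, and only the pairs with $M'-N'=P'-Q'$ contribute to the second. So the weights occurring in \ref{formula 1} are $\mu'=\la'+\lan P'-Q',-\ran$ and, by \eqref{adjoint}, $\mu=\pi\mu'$. Their values are divisible by $e$. The two coefficients are therefore the two sides of \ref{divisibility}(1).

For the second map, compare the coefficients of $b_{W'}^{\la'}$ in \ref{formula 2}(1), with $\mu'=\la'+\lan\h{W'},-\ran$. They agree by \ref{divisibility}(2). Here the factor $v^{-\lan\h X,\h Y\ran}$ equals $1$ whenever the congruence has a nonzero side, since $X$ then has a $k'$-structure.
\end{proof}

\begin{Rems}
(1) Suppose that $v$ has odd order $l$ in $R$. Then \ref{Frobenius} applies with $e=l\ell^j$ for every $j\ge0$, because $\mathbb F_{q^e}$ is generated by the Sylow $\ell$-subgroup of its multiplicative group. As a $k'$-linear category, $\sC'$ has parameter $v^e=1$ in $R$, so the target is a classical limit. For a Dynkin quiver, $\Fr$ sends the $n$-th divided power of a Chevalley generator to the $(n/e)$-th if $e\mid n$, and to $0$ otherwise. This is Lusztig's formula \cite[35.1]{Lu}.

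(2) Integrality of the weights cannot be dropped. If $S$ is simple with $\dim\End S=d$, then \ref{formula 1} gives
$$(u_S^-u_S^+-u_S^+u_S^-)1_\la=v^{-\la(S)}\,\frac{q^{\la(S)}-1}{q^d-1}\,1_\la,$$
and this coefficient lies in $\sZ$ only if $d\mid\la(S)$.

(3) For a linear or cyclic quiver with the weight lattice $\mbz^n$ of $\mathfrak{gl}_n$, Theorem \ref{Cartan} gives the integral forms of \cite{Fu} and \cite{DF} at $v=\sqrt q$. (In \cite{DF} the negative part is written as the opposite Hall algebra; the two conventions differ by the antipode.) Unlike those papers, we do not construct Schur algebra quotients.

(4) For $\La=k$ and $X=k\oplus k$ with zero differential, $\sF_X$ is the curve $xy=t$. So $\vep(X)=1-q$ and $b_X^\la=(\{X\}_\la+(q-1)1_\la)/(q-1)^2$.

(5) For non-hereditary $\La$ the form can depend on $\sigma$. Let $p$ be odd, $q>3$ and $\La=k[x]/(x^2)$. Let $Y=\La\oplus\La$, with both differentials given by multiplication by $x$. Near $d_Y$ the scheme $\sF_Y$ has the equation $t=uy^2$, where $u$ is a unit with value $-1$. Hence $\vep(Y)$ is $2$ or $0$, according as $\sigma$ fixes $\sqrt{-t}$ or not. Since $a_Y=q^2(q-1)$, the two choices give different lattices.
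\end{Rems}

\end{document}
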